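\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\prob}[1]{$1\mid\mathrm{rep}\mid\max_j\sum_i #1_{i,j}$}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Near-Optimal Fairness in Repetitive Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In repetitive scheduling, each of $n$ clients has one job on each of $q$ days, and a solution is judged by the total cost of its worst-off client. We study how close to the optimum an efficient algorithm can get, in units of the largest processing time $\pmax$. For completion times on one machine, the best published guarantee on arbitrary instances is a factor of $2$. We obtain $(1+\eps)\OPT+O_\eps(\sqrt q\log q)\,\pmax$ in time polynomial in the input size and $1/\eps$, and we prove that the term $\sqrt q$ is necessary. For completion time, waiting time and lateness on unrelated parallel machines, we obtain additive error $\tilde O(q)\,\pmax$. For all nondecreasing $1$-Lipschitz costs, with release dates and a fixed number of flow-shop stages, we obtain additive error $\tilde O(q^{3/2})\,\pmax$. Both exponents are optimal under standard complexity assumptions. Finally, we give a constant-factor approximation for total tardiness on one machine.
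\end{abstract}

\section{Introduction}

A clinic or a port serves the same clients day after day. A client who is served late today can be served early tomorrow, so fairness in such a system is a property of the whole planning horizon. Hermelin, Molter, Niedermeier, Pinedo and Shabtay~\cite{source} built a general framework on this idea. Each client adds up a classical scheduling cost over $q$ days, and the scheduler minimizes the largest sum. They proved that the basic single-machine problems are strongly NP-hard. They then asked for approximation algorithms, and for results on tardiness, release dates, parallel machines and flow shops.

We address all of these questions. Our main finding is that an efficient algorithm only has to lose the length of a limited number of jobs. That number is governed by the number of days, and we determine its order in several settings up to logarithmic factors.

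\subsection{Related work}

\textbf{Exact complexity.} Heeger et al.~\cite{heeger} studied the repetitive problem of balancing the numbers of tardy jobs. The framework of~\cite{source} generalizes it and treats completion time, waiting time and lateness. Koren, Pinedo and Shabtay~\cite{kps} proved NP-hardness for completion time with three days, and for waiting time and tardiness with two days.

\textbf{Approximation.} The closest work is by Hermelin, Segev and Shabtay~\cite{hss}, on completion times on one machine. They give a $2$-approximation, and an approximation scheme with running time $n^{\tilde O(q/\eps^2)}$. For day-invariant processing times they give a ratio of $(1+\sqrt2)/2+\eps$ and a quasi-polynomial scheme. The latter samples from a configuration linear program, as we do. A reduction in~\cite{source} excludes ratios below $38/37$. We know of no earlier approximation guarantee for lateness or tardiness. Koren et al.\ mention first steps on other machine environments, in work that we have not seen.

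\textbf{Additive guarantees.} Errors proportional to $\pmax$ are classical for the makespan on unrelated machines~\cite{lst} and in shops~\cite{sev}. Eisenbrand, P\'alv\"olgyi and Rothvo\ss~\cite{epr} connected the rounding of configuration programs to the discrepancy of permutations.

\subsection{Our contribution}

Throughout, $\tilde O$ hides factors that are polylogarithmic in the numbers of clients, days and machines.

\begin{itemize}
\item \emph{Completion time.} On one machine we find a solution of value
\[
(1+\eps)\OPT+O\big(\eps^{-3}\sqrt q\,\log(q/\eps)\big)\,\pmax
\]
in time polynomial in the input size and $1/\eps$ (Theorem~\ref{thm:scheme}). The additive term is independent of $n$, and its average per day tends to zero as $q$ grows. For some $c>0$, achieving $(1+c)\OPT+c\sqrt q\,\pmax$ is NP-hard (Theorem~\ref{thm:hard}). Up to a logarithmic factor, the boundary between approximation schemes and APX-hardness therefore lies at $\pmax=\OPT/\sqrt q$.

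\item \emph{Lateness and other environments.} For all three criteria of~\cite{source} we achieve $\OPT+\tilde O(q)\,\pmax$, even on unrelated parallel machines. For all nondecreasing $1$-Lipschitz costs, with release dates and a fixed number of flow-shop stages, we achieve $\OPT+\tilde O(q^{3/2})\,\pmax$ (Theorem~\ref{thm:additive}). The first exponent is optimal on parallel machines (Theorem~\ref{thm:hard}). The second is optimal already for tardiness on one machine (Theorem~\ref{thm:Thard}).

\item \emph{Tardiness.} On one machine we give a constant-factor approximation, with no assumption on $\pmax$ (Theorem~\ref{thm:T}). This problem contains makespan minimization on unrelated machines.
\end{itemize}

Two limitations should be stated at once. We do not improve the worst-case ratio for completion times when $\pmax$ is comparable to $\OPT$. Also, for purely additive error on one machine, our bounds for the three criteria of~\cite{source} leave a gap between $\sqrt q$ and $q$.

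\subsection{Techniques}

For completion times, each client draws a plan for the whole horizon at random. This fails only for clients who often want long jobs near the start of a day. There are only $\tilde O_\eps(\sqrt q)$ such clients, and we keep their plans fractional. They are too few to disturb the later part of any day. The early parts are short, and we round them by an argument of Beck and Fiala~\cite{bf}.

For additive bounds, we choose the plans by vector balancing, which overloads each day by $\tilde O(\sqrt q)$ jobs. With linear costs, the errors of different days partly cancel.

For tardiness, we use the covering view of Bansal and Pruhs~\cite{bp}. The cost of delaying a job equals the length of the time interval that the delay covers. This lets us split each day into decisions whose cost vectors have bounded Euclidean norm. The recent algorithmic solution of the Koml\'os problem~\cite{gfl} then combines these decisions.

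\subsection{Paper organization}

Section~\ref{sec:model} gives the model and a rounding tool. Sections~\ref{sec:C}, \ref{sec:L} and~\ref{sec:T} treat completion time, lateness and its generalizations, and tardiness. Section~\ref{sec:end} collects the results and the remaining questions.

\section{The Model and a Rounding Tool}\label{sec:model}

\subsection{Formal model definition}

We follow the notation of~\cite{source}. Client $j\in\{1,\dots,n\}$ has a job $(i,j)$ on day $i\in\{1,\dots,q\}$, with integer processing time $p_{i,j}\ge0$ and possibly an integer due date $d_{i,j}$. A solution consists of one non-preemptive schedule per day. It determines the completion time $C_{i,j}$, the waiting time $W_{i,j}=C_{i,j}-p_{i,j}$, the lateness $L_{i,j}=C_{i,j}-d_{i,j}$ and the tardiness $T_{i,j}=\max\{0,L_{i,j}\}$. The problem \prob{Z} asks for a single-machine solution that minimizes $\max_j\sum_iZ_{i,j}$, and $\OPT$ is this minimum. We write $x^+=\max\{0,x\}$, and $p(S)$ for the total length of a set $S$ of jobs.

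Thresholds $K_1,\dots,K_n$ are \emph{feasible} if some solution has $\sum_iZ_{i,j}\le K_j$ for all $j$. Each of our algorithms either proves that the given thresholds are infeasible, or meets them approximately. Binary search over a common threshold $K$ turns this into a guarantee relative to $\OPT$. Our randomized algorithms are always correct, and their running times are expectations.

\subsection{Choosing one option per group}

We use two known algorithms, and count their arithmetic operations at unit cost.

\begin{theorem}\label{thm:signs}
Let $v_1,\dots,v_s$ be vectors of Euclidean norm at most $1$. Signs for the sum $u=\sum_k\pm v_k$ can be found in polynomial time with either of the following guarantees.
\begin{enumerate}
\item[(a)] \emph{(Bansal, Dadush, Garg and Lovett~\cite{gsw}.)} The signs are random, and $\E e^{\langle y,u\rangle}\le e^{O(\|y\|_2^2)}$ for all $y$.
\item[(b)] \emph{(Guo, Fang and Lu~\cite{gfl}.)} The signs are deterministic, and $\|u\|_\infty\le8272$.
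\end{enumerate}
\end{theorem}

The next lemma is the bit-by-bit rounding of Lov\'asz, Spencer and Vesztergombi~\cite{lsv}.

\begin{lemma}\label{lem:choose}
Suppose that we are given groups of options, with a probability distribution $x$ on each group. Option $c$ carries a vector $v_c$ with $\|v_c\|_2\le\rho$. In polynomial time we can choose one option per group so that the error $u=\sum_{c\text{ chosen}}v_c-\sum_cx_cv_c$ satisfies either of the following.
\begin{enumerate}
\item[(a)] $|\langle y,u\rangle|=O\big(\rho\|y\|_2\sqrt{\log(2|\mathcal Y|)}\big)$ for all $y$ in a given finite set $\mathcal Y$, using randomization.
\item[(b)] $\|u\|_\infty=O(\rho)$, deterministically.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $2^b$ be the least power of two that is at least the number of options. Round $x$ to multiples of $2^{-b}$, keeping each group sum equal to $1$. This moves $\sum_c x_cv_c$ by at most $\rho$ in norm.

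For $t=b,\dots,1$, each group has an even number of options for which $2^tx_c$ is odd. Pair them within their groups, and apply Theorem~\ref{thm:signs} to the differences $(v_c-v_{c'})/(2\rho)$ of the pairs. According to its sign, move probability $2^{-t}$ from one member of each pair to the other. All probabilities are now nonnegative multiples of $2^{1-t}$.

In case (a), a union bound shows that the signed sum of the differences $v_c-v_{c'}$ obeys the claimed bound with probability at least $1/2$. We repeat the step until it does. In case (b) it always does. Step $t$ contributes $2^{-t}$ times this signed sum to $u$, and $\sum_t2^{-t}<1$.
\end{proof}

\section{The \prob{C} Problem}\label{sec:C}

In this section, jobs of length zero are processed first and are otherwise ignored.

\subsection{Short days}

\begin{lemma}\label{lem:short}
Suppose that every day has total length at most $P$. Suppose also that the numbers $M_{i,j}$ satisfy
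\begin{equation}\label{eq:Q}
\sum_{j\in S}p_{i,j}M_{i,j}\ge\tfrac12p(S)^2
\end{equation}
for every day $i$ and every set $S$ of its jobs. Then we can find in polynomial time a solution with $\sum_iC_{i,j}\le\sum_i(M_{i,j}+p_{i,j}/2)+2P$ for all $j$.
\end{lemma}

\begin{proof}
Let $\Pi_i$ be the convex hull of the completion time vectors of the permutations of day $i$. We use three facts from Queyranne's description of this polytope~\cite{que}. Inequalities~\eqref{eq:Q} hold exactly when $(M_{i,j}+p_{i,j}/2)_j$ dominates a point of $\Pi_i$. They can be separated in polynomial time. Each face of $\Pi_i$ arises by splitting the jobs into blocks and fixing the order of the blocks, and its dimension is the number of jobs minus the number of blocks.

Start at a point of $\Pi_1\times\dots\times\Pi_q$ that is dominated by $M+p/2$. Consider the smallest face containing the current point, and call a job \emph{free} if it is not alone in its block. With $F>0$ free jobs, the face has dimension at least $F/2$. At most $F/3$ clients have three or more free jobs. Some nonzero direction in the face therefore preserves the totals of all these clients. Follow it to the boundary of the face, and repeat until a vertex is reached.

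The total of a client is unchanged until it has at most two free jobs. After that only these two jobs move, each by at most $P$.
\end{proof}

\subsection{An asymptotic approximation scheme}

\begin{theorem}\label{thm:scheme}
Let $0<\eps\le1/2$. A randomized algorithm, running in time polynomial in the input size and $1/\eps$, either proves that $K_1,\dots,K_n$ are infeasible for \prob{C}, or finds a solution with
\[
\sum_iC_{i,j}\le(1+\eps)K_j+O\big(\eps^{-3}\sqrt q\,\log(q/\eps)\big)\,\pmax\qquad\text{for all }j.
\]
\end{theorem}

\begin{proof}
It suffices to obtain the factor $1+O(\eps)$. Scale time so that $\pmax=1$. For a large absolute constant $c_0$, put
\[
\eta=\frac{\eps^2}{c_0\log(q/\eps)},\qquad\Delta=\frac{\sqrt q}{\eps\eta}.
\]

\emph{The linear program.} A \emph{configuration} of client $j$ gives each of its jobs a completion time $\tau_{i,j}\in\{1/q,2/q,\dots,n\}$, with $\tau_{i,j}\ge p_{i,j}$ and $\sum_i\tau_{i,j}\le K_j+1$. The work that the job has received by time $t$ is then
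\[
\varphi_{i,j}(t)=\min\{p_{i,j},\,(t-\tau_{i,j}+p_{i,j})^+\}.
\]
We look for a distribution over configurations for each client such that
\begin{equation}\label{eq:work}
\sum_j\E\varphi_{i,j}(t)\le t\qquad\text{for all days $i$ and all }t\ge0.
\end{equation}
If the thresholds are feasible, such distributions exist: take a solution that meets them, and round its completion times up to multiples of $1/q$.

The configurations of a client are the source-sink paths of an acyclic digraph of polynomial size, whose nodes record the day and the sum of the times chosen so far. Constraint~\eqref{eq:work} is linear in the arc flows, and needs checking only at polynomially many breakpoints $t$. We solve this linear program and decompose the flows into paths. If it has no solution, we reject.

\emph{Exceptional clients.} Let $\tau'_{i,j}=\max\{\tau_{i,j},p_{i,j}/\eta\}$. Call a configuration \emph{heavy} if $\sum_i(\tau'_{i,j}-\tau_{i,j})>\Delta$. A term of this sum is nonzero only if $\tau_{i,j}<1/\eta$, and it is at most $p_{i,j}/\eta$. Applying~\eqref{eq:work} at $t=1/\eta$ gives
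\[
\sum_j\E\sum_i(\tau'_{i,j}-\tau_{i,j})\le q/\eta^2.
\]
By Markov's inequality, the clients' probabilities of a heavy configuration sum to at most $q/(\eta^2\Delta)=\eps^2\Delta$. Call a client \emph{exceptional} if this probability exceeds $\eps$, and \emph{ordinary} otherwise. There are at most $\eps\Delta$ exceptional clients.

\emph{Sampling.} Each ordinary client independently draws a configuration, conditioned on its not being heavy. Let $Y_i(t)$ be the total length of the ordinary jobs of day $i$ with $\tau'_{i,j}\le t$. Let $X_i(t)$ be the contribution of the exceptional clients to the left side of~\eqref{eq:work}. Then
\[
\E Y_i(t)\le\frac{t-X_i(t)}{1-\eps}\le t-X_i(t)+2\eps t\le2t.
\]
The variable $Y_i(t)$ is a sum of independent terms, each at most $\min\{\eta t,1\}$. By Bernstein's inequality, it exceeds its mean by $\eps t$ with probability at most $\exp(-\eps^2\max\{1/\eta,t\}/5)$.

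Take a union bound over all days and all $t=(1+\eps)^k/q$ with integer $k\ge0$. Each day has $O(\eps^{-1}\log(q/\eta))$ such values below $1/\eta$, and the probabilities for the larger values decay geometrically. For large $c_0$ the sum is at most $1/2$. We resample until $X_i(t)+Y_i(t)\le(1+3\eps)t$ at all these points. Both functions are nondecreasing, and $Y_i(t)=0$ for $t<1/q$. Hence, with $\alpha=(1+3\eps)(1+\eps)$,
\begin{equation}\label{eq:alpha}
X_i(t)+Y_i(t)\le\alpha t\qquad\text{for all }t\ge0.
\end{equation}

\emph{The schedule.} Put $M_{i,j}=\tau'_{i,j}$ for ordinary jobs, and $M_{i,j}=\E\tau_{i,j}-p_{i,j}/2$ for exceptional jobs. In both cases
\[
p_{i,j}M_{i,j}=\int_0^\infty\big(p_{i,j}-g_{i,j}(t)\big)\,dt,
\]
where $g_{i,j}(t)\in[0,p_{i,j}]$ is the contribution of the job to the left side of~\eqref{eq:alpha}. Thus every set $S$ of jobs of day $i$ satisfies
\[
\sum_{j\in S}p_{i,j}M_{i,j}\ge\int_0^\infty(p(S)-\alpha t)^+\,dt=\frac{p(S)^2}{2\alpha}.
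\]
In other words, $\alpha M$ satisfies~\eqref{eq:Q}. Moreover, for $t\ge\Delta$, the jobs of day $i$ with $M_{i,j}\le t$ have total length at most
\begin{equation}\label{eq:deep}
Y_i(t)+\eps\Delta\le(\alpha+\eps)t.
\end{equation}

On each day, we first process the jobs with $M_{i,j}\le\Delta$. We order them by applying Lemma~\ref{lem:short} to $\alpha M$, with $P=(\alpha+\eps)\Delta$. The other jobs follow in nondecreasing order of $M_{i,j}$. By~\eqref{eq:deep}, each of them completes by $(\alpha+\eps)M_{i,j}$. Therefore
\[
\sum_iC_{i,j}\le(\alpha+\eps)\sum_i(M_{i,j}+p_{i,j}/2)+O(\Delta).
\]
For an exceptional client, the sum on the right is $\E\sum_i\tau_{i,j}\le K_j+1$. For an ordinary client we have $p_{i,j}\le\eta M_{i,j}$, so the sum is at most $(1+\eta)(K_j+1+\Delta)$.
\end{proof}

\subsection{A matching NP-hardness result}

We reduce from \textsc{Vertex Cover} in cubic graphs. There is a constant $\gamma\in(0,1)$ for which the following is NP-hard~\cite{cc}. Given a cubic graph on $\nu$ vertices and an integer $k\le\nu$, distinguish whether it has a cover of size at most $k$, or all its covers are larger than $k+\gamma\nu$. We may assume that $\nu\ge4/\gamma$.

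\begin{theorem}\label{thm:hard}
There is a constant $c>0$ such that the following holds for each criterion $Z\in\{C,W,L\}$, with processing times in $\{0,1\}$. On one machine, it is NP-hard to distinguish $\OPT\le K$ from $\OPT>(1+c)K+c\sqrt q$, for a given $K>0$. On parallel machines, where each job has one eligible machine, the same holds with $cq$ in place of $c\sqrt q$.
\end{theorem}

\begin{proof}
A \emph{session} is a set of clients that each have a unit job on the same machine on the same day. All other jobs have length zero. We create one client per vertex, $12\nu$ \emph{fillers}, and two further clients $f',f''$ for each filler $f$. The sessions are as follows.
\begin{itemize}
\item One \emph{control} session contains all vertices and fillers.
\item For each edge, $4\nu$ sessions contain its two endpoints.
\item For each filler $f$, there are $\nu-k$ sessions $\{f,f'\}$ and $26\nu$ sessions $\{f',f''\}$.
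\item We add singleton sessions until every client is in exactly $27\nu$ sessions.
\end{itemize}
For waiting times we set $K=13\nu$. Each client's total completion time is its total waiting time plus $27\nu$. So for completion times, and for lateness with zero due dates, we set $K=40\nu$. It suffices to argue about waiting times.

\emph{Correctness.} ($\Rightarrow$): Let $S$ be a cover of size at most $k$. In the control session, process $S$, then the fillers, then the other vertices. In each edge session, put an endpoint from $S$ second. Put $f'$ before $f$, and let $f'$ and $f''$ take turns. A vertex in $S$ waits at most $k+12\nu$. Any other vertex waits only in the control session. A filler waits at most $(k+12\nu)+(\nu-k)$. Thus nobody waits more than $13\nu$.

($\Leftarrow$): Suppose that nobody waits more than $13\nu+\Delta$, where $\Delta=\gamma\nu/4$. The clients $f'$ and $f''$ together wait $26\nu$ in their joint sessions. Hence $f'$ goes second in at most $2\Delta$ of the sessions $\{f,f'\}$, and $f$ waits at least $\nu-k-2\Delta$ in them.

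Let $S$ be the set of vertices that precede the last filler in the control session. The total of this filler shows that
\[
(12\nu-1+|S|)+(\nu-k-2\Delta)\le13\nu+\Delta,
\]
so $|S|\le k+3\Delta+1\le k+\gamma\nu$. If an edge missed $S$, both its endpoints would wait at least $12\nu$ in the control session. One of them would also wait at least $2\nu$ in the sessions of that edge. This is impossible, so $S$ is a cover.

The gap is therefore $\Omega(\nu)$, while $K=O(\nu)$. On one machine, each session gets its own day, and $q=O(\nu^2)$. On parallel machines, the control session gets its own day. Every other session shares a client with fewer than $54\nu$ sessions, so greedy coloring packs them into $54\nu$ days. Then $q=O(\nu)$.
\end{proof}

\section{The \prob{L} Problem and Its Generalizations}\label{sec:L}

Lateness can be negative, so we look for additive guarantees. We prove them in a wider model. There are $m$ machines, partitioned into $\mu$ stages. Job $(i,j)$ has a release date $r_{i,j}\ge0$, and passes through the stages in order. Its \emph{operation} at each stage runs on one of a given set of eligible machines, for a machine-dependent time of at most $\pmax$. Its cost is $Z_{i,j}=f_{i,j}(C_{i,j})$, where $f_{i,j}$ is nondecreasing and $1$-Lipschitz on $[0,\infty)$ and can be evaluated in polynomial time.

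This includes unrelated parallel machines and flow shops, with completion time, flow time, lateness or tardiness as the cost. Waiting times are covered as well, since subtracting the processing times changes a total by at most $q\mu\,\pmax$. Let $N=2nqm$.

\begin{theorem}\label{thm:additive}
A randomized polynomial-time algorithm either proves that $K_1,\dots,K_n$ are infeasible, or finds a solution with
\[
\sum_iZ_{i,j}\le K_j+O\big((q\mu\log N)^{3/2}\big)\,\pmax\qquad\text{for all }j.
\]
If $\mu=1$, all release dates are zero, and $f_{i,j}(C)=w_{i,j}C-d_{i,j}$ with $w_{i,j}\in[0,1]$, then the error is $O(q\log^{3/2}N)\,\pmax$.
\end{theorem}

\begin{proof}
Scale time and costs so that $\pmax=1$. Take any solution, go through the stages in order, and move each operation to the earliest time at which it is ready and fits on its machine. Each other operation on that machine excludes an interval of starting times of length at most $2$. The operation therefore starts at most $2n$ after it becomes ready. So we may assume that all operations of job $(i,j)$ start by $r_{i,j}+3n\mu$.

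\emph{The linear program.} A configuration of client $j$ chooses, for each day $i$ and stage $h$, an eligible machine and an integer \emph{slot} $s_{i,h}$. We require
\[
\lfloor r_{i,j}\rfloor\le s_{i,1}\le\dots\le s_{i,\mu}\le r_{i,j}+3n\mu,
\qquad\sum_i\lfloor f_{i,j}(s_{i,\mu})\rfloor\le K_j.
\]
The \emph{load} of $(i,\ell,[a,b])$ is the total length of the operations that are placed on machine $\ell$ on day $i$ with slots in $[a,b]$. We look for a distribution over configurations for each client such that every expected load is at most $b-a+2$. If the thresholds are feasible, rounding all starting times down gives such distributions.

As before, configurations are paths in an acyclic digraph. Its nodes record the day, the stage, the last slot and the rounded cost so far. Since the costs are $1$-Lipschitz, the digraph has $N^{O(1)}$ nodes and arcs. We may restrict $a$ and $b$ to the $N^{O(1)}$ allowed slots. In polynomial time we can thus reject, or find distributions supported on $N^{O(1)}$ configurations.

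\emph{Rounding.} For each day, number its allowed slots consecutively, and consider the dyadic intervals of these numbers. Each slot lies in $O(\log N)$ dyadic intervals. Each range of slots is a disjoint union of $O(\log N)$ of them.

For a configuration $c$, let $v_c$ list its contributions to the loads of $(i,\ell,I)$, over all days $i$, machines $\ell$ and dyadic intervals $I$. Then $\|v_c\|_2^2=O(q\mu\log N)$. Its contribution to the load of $(i,\ell,[a,b])$ is $\langle y_{i,\ell,a,b},v_c\rangle$, for a $0/1$ vector $y_{i,\ell,a,b}$ with $O(\log N)$ ones.

Apply Lemma~\ref{lem:choose}(a), with one group per client and with these vectors as $\mathcal Y$. For the chosen configurations, every load is at most $b-a+D$, where $D=O(\sqrt{q\mu}\,\log^{3/2}N)$.

\emph{The schedule.} Make an operation of stage $h$ with slot $s$ available at time $s+1+(h-1)D$. Each machine processes its operations in order of their slots, as early as availability permits.

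Consider an operation with slot $s$. Among it and the earlier operations on its machine, take the last one that starts exactly when it becomes available. Let $a$ be the slot of that one. The machine has worked since then on operations with slots in $[a,s]$. So our operation completes by
\[
a+1+(h-1)D+(s-a+D)=s+1+hD.
\]
This is no later than the time at which the next operation of the same job becomes available. Release dates are respected too. Hence the schedule is valid and $C_{i,j}\le s_{i,\mu}+1+\mu D$. The total cost of client $j$ is at most $K_j+q+q(1+\mu D)$, which is the first claim.

\emph{Linear costs.} For each configuration $c$ in the support, belonging to client $j$ and using machines $\ell_i$ and slots $s_i$, add the vector
\[
y_c=\sum_iw_{i,j}\,y_{i,\ell_i,0,s_i}
\]
to $\mathcal Y$ before rounding. Its summands have disjoint supports, so $\|y_c\|_2^2=O(q\log N)$. The rounding error $u$ then satisfies $\langle y_c,u\rangle=O(q\log^{3/2}N)$ for all these $c$ simultaneously.

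Now let each machine process its jobs in order of their slots, without idle time. If client $j$ received configuration $c$, then $C_{i,j}\le s_i+2+\langle y_{i,\ell_i,0,s_i},u\rangle$. Multiplying by $w_{i,j}$ and summing over the days gives $\sum_iZ_{i,j}\le K_j+3q+\langle y_c,u\rangle$.
\end{proof}

\section{The \prob{T} Problem}\label{sec:T}

This problem contains makespan minimization on unrelated machines. Let the clients be the machines, and let day $i$ represent a task that takes time $a_{i,j}$ on machine $j$. Give every job length $A=\max_{i,j} a_{i,j}$, and give job $(i,j)$ the due date $nA-a_{i,j}$. Only the last job of a day can be tardy, and its tardiness is $a_{i,j}$. Ratios below $3/2$ are therefore NP-hard to achieve~\cite{lst}.

\subsection{A covering formulation}

Fix a common integer threshold $K\ge1$; the case $K=0$ is decided by earliest due date order. Raising the negative due dates to zero lowers each client's total by a constant. If one of these constants exceeds $K$, we reject. Otherwise the change costs at most $K$, so we assume that $d_{i,j}\ge0$.

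Let $H$ be the power of two with $K\le H<2K$. We cut the time after each due date into dyadic intervals, as in~\cite{bgk}. For a job with due date $d$, let $a_\ell$ be the least multiple of $2^\ell$ that is at least $d+2^\ell-1$. For $0\le\ell\le\log_2H$, the interval $[a_\ell,a_{\ell+1})$ consists of one or two dyadic intervals of length $2^\ell$. These are the \emph{pieces} of the job. They are disjoint, and their union contains $[d,d+K)$.

A piece $e$ of length $|e|$ starts no earlier than $d+|e|-1$ and ends by $d+4|e|$. Its \emph{size} $p_e$ is the processing time of its job. For an integer $t\ge0$, the \emph{point} $(i,t)$ has \emph{demand}
\[
D=\sum_{j:\,d_{i,j}\le t}p_{i,j}-t.
\]
A set of pieces is a \emph{cover} if, at each point $(i,t)$, its pieces of day $i$ that contain $t$ have total size at least $D$. It suffices to check the polynomially many points at which a piece starts or ends, since the demand decreases between them.

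\begin{lemma}\label{lem:cover}
If $K$ is feasible, then some cover has total length at most $2K$ for each client. Conversely, a cover with total length at most $\Lambda$ for each client yields a solution of value at most $4\Lambda$.
\end{lemma}

\begin{proof}
Given a solution of value at most $K$, take the pieces of each job that start before it completes. If the job has tardiness $T>0$, the last of these has length at most $T$, so their total length is at most $2T$. The jobs that are due by $t$ and unfinished at $t$ have total size at least the demand. So we obtain a cover.

Conversely, give each job as its deadline the last endpoint of its pieces in the cover, or its due date if it has none. This postpones its due date by at most four times the length of these pieces. By the covering condition, the jobs with deadline at most $t$ have total size at most $t$. Earliest deadline order thus meets all deadlines.
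\end{proof}

For a point with demand $D$, and a set $S$ of pieces containing it with total size $p(S)<D$, the \emph{knapsack-cover inequality}~\cite{cflp} is
\begin{equation}\label{eq:KC}
\sum_{e\notin S}\min\{p_e,\,D-p(S)\}\,x_e\ge D-p(S).
\end{equation}
Here and below, such sums range over the pieces that contain the point. Every cover satisfies these inequalities.

For arbitrary intervals, sizes, demands and nonnegative costs, a polynomial-time primal-dual algorithm finds a cover of cost at most four times the optimum over~\eqref{eq:KC}~\cite{barnoy,ckrs}. By the decomposition theorem of Carr and Vempala~\cite{cv}, this has the following consequence.

\begin{theorem}[\cite{barnoy,ckrs,cv}]\label{thm:ufp}
Suppose that $x\ge0$ satisfies all knapsack-cover inequalities for a family of intervals and demands on a line. Then we can compute in polynomial time a distribution over covers that includes each interval $e$ with probability at most $4x_e$.
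\end{theorem}

\subsection{A constant-factor approximation}

\begin{theorem}\label{thm:T}
The \prob{T} problem has a deterministic polynomial-time $O(1)$-approximation.
\end{theorem}

\begin{proof}
We reject $K$, or find a cover with total length $O(K)$ for each client. By Lemma~\ref{lem:cover}, this suffices.

\emph{The linear program.} Take variables $x_e\in[0,1]$, the constraint $\sum_e|e|x_e\le2K$ over the pieces of each client, and all inequalities~\eqref{eq:KC}. As in~\cite{cflp}, run the ellipsoid method, but test~\eqref{eq:KC} only for the set $S$ of pieces with $x_e\ge1/4$ that contain the point. This either proves infeasibility, or returns an $x$ that passes the tests.

Select all pieces with $x_e\ge1/4$. They have length at most $8K$ per client. For the remaining pieces put $y_e=4x_e<1$. Every point with residual demand $D'>0$ satisfies
\[
\sum_e\min\{p_e,D'\}\,y_e\ge4D'.
\]

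\emph{Portions.} For each day and each dyadic interval, list the remaining pieces with that interval by nonincreasing size. Following Shmoys and Tardos~\cite{st}, cut their $y$-mass into consecutive \emph{portions} of mass $1$; the last may be smaller. Each piece meets at most two portions. Write $y=y'+y''$, where $y'$ is the mass in the first portions.

Suppose that we choose one piece from each full portion. The chosen piece is at least as large as every piece in the next portion, and no piece is chosen more than twice. Any such choice therefore covers every point with $\sum_e\min\{p_e,D'\}y''_e\ge2D'$. Call the other points with $D'>0$ \emph{critical}. They satisfy
\[
\sum_e\min\{p_e,D'\}\,y'_e\ge2D'.
\]

\emph{Windows.} A \emph{window} is a day together with a dyadic interval of length $H$. Each piece lies in exactly one window. We claim that $y'$ satisfies all knapsack-cover inequalities for the residual demands of the critical points. Indeed, if $D''=D'-p(S)>0$, then
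\[
\sum_{e\notin S}\min\{p_e,D''\}y'_e\ge\frac{D''}{D'}\sum_{e\notin S}\min\{p_e,D'\}y'_e\ge\frac{D''}{D'}\big(2D'-p(S)\big)\ge D''.
\]
For each window that contains critical points, Theorem~\ref{thm:ufp} gives a random set $Q$ of its remaining pieces that covers them.

Let $v(Q)\in\mathbb R^n$ list the total length of each client's pieces in $Q$. On one day, a client has at most two pieces of each length. Its entry is thus at most four times its longest piece in $Q$. Each dyadic interval $I$ of the window carries $y'$-mass at most $1$, so
\[
\E\|v(Q)\|_2^2\le16\sum_e4y'_e|e|^2\le64\sum_I|I|^2\le128H^2.
\]
The event $\|v(Q)\|_2\le16H$ has probability at least $1/2$. We condition on it, after which piece $e$ appears with probability at most $8y'_e$.

\emph{Combining the choices.} Form one group for each of these windows, with the vectors $v(Q)$. Form one group for each full portion, in which piece $e$ has vector $v(\{e\})$ and probability equal to its mass in the portion. All vectors have norm at most $16H$. The expected sum in the coordinate of any client is at most $\sum_e|e|(8y'_e+y_e)\le72K$, where $e$ ranges over its remaining pieces.

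Lemma~\ref{lem:choose}(b) chooses one option per group so that every coordinate is at most $72K+O(H)$. Together with the pieces selected at the start, the chosen pieces form the required cover.
\end{proof}

\subsection{Hardness of additive approximation}

We finally show that the exponent $3/2$ in Theorem~\ref{thm:additive} is optimal. The first step amplifies the violations of a sparse linear system with a dense sign matrix. This idea is due to Charikar, Newman and Nikolov~\cite{cnn}.

We start from Feige's gap version of \textsc{3SAT-5}~\cite{feige}, where each clause has three distinct variables and each variable occurs five times. It is NP-hard to distinguish satisfiable formulas from those in which every assignment falsifies a fixed positive fraction of the clauses.

\begin{lemma}\label{lem:system}
A randomized polynomial-time reduction either correctly rejects a \textsc{3SAT-5} formula, or maps it to the following data. There are an even number $\nu$, linear in the size of the formula, and $s=\Theta(\nu)$ vectors $p_i\in\{1,\dots,13\}^\nu$ with integers $0\le\beta_i\le\|p_i\|_1$. They satisfy the following.
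\begin{itemize}
\item If the formula is satisfiable, then some $z\in\{0,1\}^\nu$ with $\nu/2$ ones has $\langle p_i,z\rangle=\beta_i$ for all $i$.
\item If the formula is a no-instance, then with probability at least $2/3$, every $z\in\{0,1\}^\nu$ with at most $\nu/2$ ones has $\sum_i(\beta_i-\langle p_i,z\rangle)^+\ge c_1\nu^{3/2}$. Here $c_1>0$ is a constant.
\end{itemize}
\end{lemma}

\begin{proof}
Introduce a binary unknown for each literal, and require complementary literals to sum to $1$. For each clause, introduce two further pairs of unknowns, each pair summing to $1$. Require that the three literals of the clause, plus the first members of its two pairs, sum to $3$. This gives a system $Bz=b$ in $\nu$ unknowns, with at most six ones per column.

A satisfying assignment extends to a solution, and every solution has $\nu/2$ ones. A falsified clause violates its own equation or the equation of one of its variables. So in a no-instance, every binary $z$ has $\|b-Bz\|_2^2=\Omega(\nu)$.

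Let $G$ be a uniformly random sign matrix with $c_2\nu$ rows. For a fixed vector $u$, the Paley--Zygmund inequality shows that each entry of $Gu$ has absolute value at least $\|u\|_2/2$ with probability at least $3/16$. For a large constant $c_2$, a Chernoff bound and a union bound over all $2^\nu$ binary $z$ give $\|G(b-Bz)\|_1\ge c_1\nu^{3/2}$ for all $z$, with probability at least $2/3$.

For each row $g$ of $G$ and each sign, create the vector $p_i=7\cdot\mathbf1\pm gB$ and the number $\beta_i=7\nu/2\pm gb$. If $z$ has $\nu/2$ ones, then $\beta_i-\langle p_i,z\rangle=\pm g(b-Bz)$. The positive parts of these numbers sum to $\|G(b-Bz)\|_1$. Removing ones from $z$ only increases the sum. If some $\beta_i$ lies outside $[0,\|p_i\|_1]$, then $Bz=b$ has no binary solution, and we reject.
\end{proof}

\begin{theorem}\label{thm:Thard}
There is a constant $c>0$ such that, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm for \prob{T} achieves $\OPT+c\,q^{3/2}\pmax$. This holds with $\pmax\le13$, where due dates may be negative on one day.
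\end{theorem}

\begin{proof}
Take the data of Lemma~\ref{lem:system}. Let $k=\nu/2$ and $P_i=\|p_i\|_1$, and set
\begin{gather*}
\Delta=\lfloor c_1\nu^{3/2}/3\rfloor,\qquad R=\Delta+1,\qquad X=R\nu+Rk+\Delta,\\
Y=s(2X+13\nu),\qquad K=Y+R\nu,\qquad\Gamma=K+\Delta.
\end{gather*}
There are $Y$ \emph{guards} and $R$ \emph{copies}. Each copy has $\nu$ \emph{variable clients}, $\Gamma$ \emph{spacers} and $2X$ \emph{sensors}. We first use individual thresholds: $K$ for the variable clients and $0$ for all others.
\begin{itemize}
\item On a \emph{control day}, each variable client has a unit job due at $Rk$. Each guard has a unit job due at $Rk+Y$.
\item On day $i\in\{1,\dots,s\}$, copy $\rho\in\{0,\dots,R-1\}$ has offset $o=\rho(\Gamma+P_i+2X)$. Its spacers have unit jobs due at $o+\Gamma$. Its variable clients have jobs whose lengths are the entries of $p_i$, all due at $u=o+\Gamma+P_i-\beta_i$. Its sensors have unit jobs due at $u+1,\dots,u+2X$.
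\item All other jobs on these days have length zero and due date zero.
\end{itemize}
To make the threshold $K$ for everyone, add a last day with jobs of length zero. They are due at $0$ for the variable clients and at $-K$ for all others. We argue with the individual thresholds and omit this day. The instance has polynomial size, and $q=s+2=\Theta(\nu)$.

\emph{Correctness.} ($\Rightarrow$): Let $z$ be as in the first case of Lemma~\ref{lem:system}. In each copy, call the variable clients with entry $1$ in $z$ \emph{early}. On the control day, process the early clients, then the guards, then the other variable clients. On day $i$, process the copies in order. Within a copy, process the spacers, the non-early variable clients, the sensors and the early clients, in this order.

An early client is on time on the control day, and has total tardiness at most $Y$ on the other days. Any other variable client is tardy only on the control day, by at most $K$. Nobody else is tardy.

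($\Leftarrow$): Suppose that the second case of Lemma~\ref{lem:system} holds, but a solution exceeds no threshold by more than $\Delta$. At most $Rk+\Delta<R(k+1)$ variable clients precede the last guard on the control day. So at most $k$ of them belong to some copy. Fix this copy, call these clients early, and let $z$ be their indicator vector. Every other variable client of the copy is tardy by at least $Y-Rk$ on the control day. On any other day it is therefore tardy by at most $K+\Delta-(Y-Rk)=X$.

Consider day $i$ and an integer time $t\in[u+X,u+2X)$. The jobs due by $t$ have total length $t+\beta_i$. So those among them that are unfinished at $t$ have total length at least $\beta_i$. The jobs of earlier copies are due by $o$, and finish by $o+K+\Delta\le u$. The spacers and non-early variable clients of our copy finish by $u+X$. The early clients account for at most $\langle p_i,z\rangle$. Hence at least $(\beta_i-\langle p_i,z\rangle)^+$ sensors of our copy are due by $t$ and unfinished at $t$.

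Summing over the $X$ values of $t$ and over all $i$, the $2X$ sensors have total tardiness at least $Xc_1\nu^{3/2}$. One of them has tardiness at least $c_1\nu^{3/2}/2>\Delta$, a contradiction. Since $\Delta=\Omega(q^{3/2})$, the theorem follows.
\end{proof}

\section{Summary and Future Research}\label{sec:end}

Table~\ref{tab} summarizes the results. The exponents of $q$ match in its first three rows.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
Setting & Achievable & Hard to achieve\\\hline
$C$, one machine & $(1+\eps)\OPT+O_\eps(\sqrt q\log q)$ & $(1+c)\OPT+c\sqrt q$\\
$C,W,L$, unrelated machines & $\OPT+\tilde O(q)$ & $\OPT+cq$\\
Lipschitz costs, $\mu=O(1)$ & $\OPT+\tilde O(q^{3/2})$ & $\OPT+cq^{3/2}$\\
$C,W,L$, one machine & $\OPT+\tilde O(q)$ & $\OPT+c\sqrt q$\\
$T$, one machine & $O(1)\cdot\OPT$ & ratio below $3/2$
\end{tabular}
\caption{Additive terms are in units of $\pmax$, and $c>0$ is a constant. The lower bound in the third row uses a randomized reduction. The others are NP-hardness results.}\label{tab}
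\end{table}

The following questions remain open.
\begin{itemize}
\item Is purely additive error $\tilde O(\sqrt q)\,\pmax$ achievable for \prob{L}?
\item Can the logarithm in Theorem~\ref{thm:scheme} be removed? Does the theorem also hold for waiting times?
\item What is the best ratio for \prob{T}? The constant in Theorem~\ref{thm:T} is large.
\item Does Theorem~\ref{thm:additive} extend to job shops, or to precedence constraints between clients?
\end{itemize}

\end{document}
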